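\documentclass[11pt,fleqn,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\vp}{\varphi}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\newtheorem{propo}{Proposition}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{coro}[propo]{Corollary}
\newtheorem*{thmstar}{Theorem}

\begin{document}

\title[Homology sphere links and complete intersections]
{Which homology sphere links force a Gorenstein singularity to be a complete intersection?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Surface singularity, Gorenstein singularity, complete intersection,
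integral homology sphere, universal abelian cover.}
\subjclass[2020]{32S25}

\begin{abstract}
We list the integral homology sphere links for which every Gorenstein surface
singularity is a complete intersection. For all other integral homology sphere
links the general Gorenstein singularity is not a complete intersection. It
follows that a conjecture of Stevens holds for integral homology spheres, with
exactly two series of exceptions. For rational homology spheres it fails in
every fundamental genus $g\geq3$.
\end{abstract}
\maketitle

Neumann and Wahl conjectured that a Gorenstein surface singularity whose link
is an integral homology sphere is a complete intersection of splice type
\cite{nwz}. This was refuted by Luengo-Velasco, Melle-Hern\'andez and N\'emethi
\cite{lmn}. Stevens \cite{st} found equations for counterexamples in $\C^6$,
one of which has the Brieskorn sphere $\Sigma(3,4,13)$ as link. He conjectured
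that such examples are the rule: for a rational homology sphere link of
fundamental genus at least three, the general $\Q$-Gorenstein singularity
should not be a splice quotient, and its universal abelian cover should not be
a complete intersection \cite[Conjecture 3]{st}.

Since then Popescu-Pampu \cite{pp} has shown that every singularity link
carries a $\Q$-Gorenstein structure, and every numerically Gorenstein one a
Gorenstein structure. This applies to all integral homology sphere links, but
does not tell whether the result is a complete intersection. The Gorenstein
structures are well understood for elliptic links \cite{nem}, and for one link
of fundamental genus two, where N\'emethi and Okuma proved them all to be of
splice type \cite{no}. See \cite{wahl} for a survey.

In this paper we decide for every integral homology sphere link whether it
carries a Gorenstein singularity which is not a complete intersection. Let
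$\Sigma_q(c,d)$ be the link with splice diagram
\[
\unitlength=30pt
\def\ci{\circle{0.2}}
\def\mb#1#2{\makebox(0,0)[#1]{$\scriptstyle #2$}}
\begin{picture}(5,1.3)(-3.2,-.6)
\put(0,0){\ci}
\put(.1,.04){\line(3,1){1.3}} \put(.3,.22){\mb b2}
\put(.1,-.04){\line(3,-1){1.3}} \put(.3,-.22){\mb t3}
\put(1.5,.505){\ci} \put(1.5,-.505){\ci}
\put(-.1,0){\line(-1,0){1.3}} \put(-1.2,.1){\mb bc}
\put(-.3,.1){\mb bd} \put(-1.5,0){\ci}
\put(-1.6,.04){\line(-3,1){1.3}} \put(-1.8,.22){\mb b2}
\put(-1.6,-.04){\line(-3,-1){1.3}} \put(-1.8,-.22){\mb tq}
\put(-3,.505){\ci} \put(-3,-.505){\ci}
\end{picture}
\]
where the weights at each node are pairwise coprime and $cd>12q$. We call a
Gorenstein singularity \emph{general} if its geometric genus cannot be lowered
by a small deformation of a resolution which preserves the graph and the
Gorenstein property. In particular, those of smallest geometric genus for a
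given link are general.

\begin{thmstar}
Let $\Sigma\neq S^3$ be an integral homology sphere which is the link of a
normal surface singularity. The following are equivalent.
\begin{enumerate}
\item[(i)] Every Gorenstein singularity with link $\Sigma$ is a complete
intersection.
\item[(ii)] Some general Gorenstein singularity with link $\Sigma$ is a
complete intersection.
\item[(iii)] $\Sigma$ is one of
\begin{itemize}
\item $\Sigma(a,b,c)$ with $2\leq a<b<c$ and $\frac1a+\frac2b+\frac2c>1$,
\item $\Sigma_3(c,d)$ with $c,d\geq5$,
\item $\Sigma_5(c,d)$ with $c=3$, $7$ or $9$.
\end{itemize}
\end{enumerate}
\end{thmstar}

The Brieskorn spheres in (iii) are $\Sigma(2,3,c)$, $\Sigma(2,5,c)$ with
$c\leq19$, $\Sigma(2,7,9)$, $\Sigma(3,4,c)$ with $c\leq11$, and
$\Sigma(3,5,7)$. So Stevens' example is the first possible one in the series
$\Sigma(3,4,c)$. The link studied in \cite{no} is $\Sigma_3(7,7)$. All links in
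the list have fundamental genus at most two, except $\Sigma_5(7,d)$ and
$\Sigma_5(9,d)$, where it is three. These two series are therefore the only
integral homology spheres for which Stevens' conjecture fails.

The first section shows that a general Gorenstein singularity can only be a
complete intersection if its hyperplane section has small $\delta$-invariant.
The second section provides a way to construct functions. We use it in the
third to prove that (iii) implies (i), and in the next two to prove that (ii)
implies (iii). That (i) implies (ii) follows from the existence of Gorenstein
structures. The sixth section concerns rational homology spheres, and in the
last one we return to the conjecture.

\section{General Gorenstein singularities}

Let $(X,p)$ be a normal Gorenstein surface singularity with maximal ideal $\m$,
and let $\omega$ be a nowhere vanishing $2$-form on $X\setminus\{p\}$. On a
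resolution with exceptional set $E=\sum E_v$ we write
$-Z_K=-\sum k_vE_v$ for the divisor of $\omega$, and $v(f)$ for the order of a
function $f$ along $E_v$. We define $\{f,g\}$ by $df\wedge dg=\{f,g\}\,\omega$.

Consider a one-parameter deformation of a good resolution, in which all $E_v$
persist. Choose an effective cycle $W\geq Z_K$ with $(W-Z_K)\cdot E_v\leq0$ for
all $v$. On each fibre $H^1(\cO(-W))=0$, so $p_g=h^1(\cO_W)$, and $p_g$ is
upper semicontinuous. We call $X$ \emph{general} if $p_g$ is constant near the
origin in every such deformation whose fibres contract to Gorenstein
singularities. From any Gorenstein singularity one reaches a general one by
finitely many arbitrarily small deformations. Without the Gorenstein condition
generic structures are studied in \cite{nn}.

\begin{propo}\label{bracket}
If $X$ is general, then $v(\{f,g\})\geq 2k_v-1$ for all $f,g\in\m$ and every
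exceptional curve $E_v$ on any resolution.
\end{propo}

As in \cite{pp} we glue with maps preserving the $2$-form. The obstruction is
an analogue of the Gaussian map, which governs deformations of
theta-characteristics \cite{nag}.

\begin{proof}
We may assume that the resolution is good. Put $k=k_v$. If the inequality
fails, then $df\wedge dg$ vanishes along $E_v$ to order $j-1$ with $j\leq k-1$.
At a general point of $E_v$ there are coordinates with $E_v=\{s=0\}$,
$\omega=s^{-k}ds\wedge dt$ and $df\wedge dg=s^{j-1}u\,ds\wedge dt$, where $u$
is a unit. Let $H=s^{-j}t^{-1}$. The vector field
\[
\xi=\{H,\cdot\,\}=s^{k-j}t^{-2}\partial_s-j\,s^{k-j-1}t^{-1}\partial_t
\]
is holomorphic for $t\neq0$, is tangent to $E_v$ and preserves $\omega$. Cover
$E$ by a small disc around our point and the complement of a smaller disc, and
reglue their neighbourhoods along the annulus with the flow of $\xi$. We get a
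deformation in which $E$ and $\omega$ persist, so all fibres contract to
Gorenstein singularities.

As $X$ is general, $h^1(\cO_W)$ and hence $h^0(\cO_W)$ are constant. Thus
$f|_W$ lifts to first order. This means that $\xi(f)=f_0-f_1$ on the annulus,
where $f_0$ is a section of $\cO_W$ over the disc and $f_1$ one over the other
open set. Then $f_1g\omega$ is a meromorphic section of the dualising sheaf of
$W$ with a single pole, at the centre of the disc. By the residue theorem the
integral of $\xi(f)g\omega$ over a small torus $T\colon|s|=\varepsilon$,
$|t|=\varepsilon'$ vanishes. But
\[
\int_T\xi(f)g\omega=\int_Tg\,dH\wedge df=\int_TH\,df\wedge dg
=\pm(2\pi i)^2u(0)\neq0\;.\qedhere
\]
\end{proof}

If the initial forms of $f$ and $g$ along $E_v$ are algebraically independent,
then $df\wedge dg$ has order $v(f)+v(g)-1$. For general $X$ we then get
\begin{equation}\label{indep}
v(f)+v(g)\geq k_v\;.
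\end{equation}

\begin{propo}\label{small}
Let $X$ be a general Gorenstein singularity which is a complete intersection.
Its multiplicity $m$ and the $\delta$-invariant of its general hyperplane
section $D$ are among the following:
\[
\begin{array}{c|cccccc}
m&2&3&4&5&6&8\\ \hline
\delta&1,2,3&3,4&4,5,6&7&9&12
\end{array}
\]
If $m=6$, then the blow-up of $D$ is smooth.
\end{propo}

\begin{proof}
Let $x,y\in\m$ be general and $D=\{x=0\}$. Take a good resolution on which
$\m\cO=\cO(-M)$, with $M=\sum m_vE_v$. Each branch of the strict transform
$\wt D$ meets some $E_u$ transversally. On this branch the generator
$\omega/dx$ of $\omega_D$ has a pole of order $k_u+m_u$, and $dy$ has order
$m_u-1$. So $\{x,y\}$ has order $k_u+2m_u-1$, and Proposition \ref{bracket}
gives
\begin{equation}\label{perbranch}
k_u\leq2m_u\;.
\end{equation}
Summing over the branches we find $2\delta=\sum(k_u+m_u)\leq3m$.

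Let $h_0,h_1,\dots$ be the Hilbert function of $\cO_D/(y)$, so $\sum h_j=m$.
In the chain $\cO_D\subset y^{-1}\m\cO_D\subset y^{-2}\m^2\cO_D\subset\cdots$
the $n$th quotient is $\m^n\cO_D/y\m^{n-1}\cO_D$, of length at least
$\sum_{j\geq n}h_j$. The union is the ring of the blow-up of $D$. We obtain the
classical inequality $\sum jh_j\leq\delta$, where equality implies that the
blow-up is smooth. Hence $\sum(2j-3)h_j\leq0$, that is,
\[
h_2+3h_3+5h_4+\cdots\leq3+h_1\;.
\]
An Artinian complete intersection with $h_1=c$ has $h_2\geq\binom c2$. It has
$h_j\neq0$ for $j\leq c$, its socle being generated by a $c\times c$
determinant of non-units, and its last non-zero $h_j$ is $1$. This leaves
$c=1$ with $m\leq4$, and the functions $(1,2,1)$, $(1,2,1,1)$, $(1,2,2,1)$ and
$(1,3,3,1)$. The statements now follow from $\sum jh_j\leq\delta\leq\frac32m$.
\end{proof}

No assumption on the link was needed. So a general Gorenstein singularity of
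embedding dimension at least six is never a complete intersection.

\section{The graded ring of a vertex}

\subsection{Lifting sections}
Let $Y\to X$ be a normal partial resolution of a Gorenstein singularity, with
irreducible exceptional curve $C$. Then $\omega_Y=\cO_Y(-(A+1)C)$ for some
integer $A$. For $n\in\Z$ we put
\[
\cL_n=\cO_Y(-nC)/\cO_Y(-(n+1)C)\;,\qquad R_n=H^0(C,\cL_n)\;.
\]
Here $R_0=\C$ and $R_n=0$ for $n<0$. A function $g$ on $X$ has an initial form
$\ini(g)$ in the ring $R=\bigoplus R_n$, but not every homogeneous element need
be an initial form. For star-shaped graphs this comparison is made in
\cite{tw}.

Reflexive sheaves on $Y$ are Cohen--Macaulay. Dualising the sequence defining
$\cL_n$ into $\omega_Y$ therefore gives
\begin{equation}\label{dual}
\cL_A=\omega_C\;,\qquad\cL_{A-n}={\mathcal H}om(\cL_n,\omega_C)\;,\qquad
H^1(\cL_n)^*=R_{A-n}\;.
\end{equation}
The first identification is $\vp\mapsto\Res(\vp\omega)$, and the pairings are
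given by multiplication. Likewise $\omega_Y((r+1)C)/\omega_Y$ is the dualising
sheaf of $(r+1)C$. The map
\begin{equation}\label{trace}
H^1(\omega_C)\longrightarrow H^1(\omega_{(r+1)C})
\end{equation}
is injective, being dual to the restriction $H^0(\cO_{(r+1)C})\to H^0(\cO_C)=\C$.

\begin{lemma}\label{lift}
Let $0\neq\vp\in R_n$. Suppose that for all $j<A-n$ the space $R_j$ is spanned
by elements $\vp^i\ini(g)$ with $i\geq0$. Then $\vp$ is the initial form of a
function.
\end{lemma}

\begin{proof}
Suppose $\vp$ has been lifted to a section $\wt\vp$ of
$\cO_Y(-nC)/\cO_Y(-(n+r)C)$, $r\geq1$, and let $o\in H^1(\cL_{n+r})$ be the
obstruction to the next step. Let $\vp^i\ini(g)\in R_{A-n-r}$. Then
$\wt\vp^{\,i+1}g$ is a section of $\omega_{(r+1)C}/\omega_C$, with coboundary
$(i+1)\vp^i\ini(g)\,o\in H^1(\omega_C)$. This class vanishes, as \eqref{trace}
is injective. So $o=0$ by \eqref{dual}. We conclude with the theorem on formal
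functions.
\end{proof}

\subsection{Branches}
From here to the end of Section \ref{red} the link is an integral homology
sphere. The graph $\Gamma$ of a good resolution is then a unimodular tree of
rational curves. We recall some formulas from \cite{en,nwu}. Let $E_v^*$ be the
cycle with $E_v^*\cdot E_v=-1$ and $E_v^*\cdot E_u=0$ for $u\neq v$. The number
$\ell_{uv}=-E_u^*\cdot E_v^*$ is the product of the determinants of the
components of $\Gamma\setminus[u,v]$, where $[u,v]$ is the path from $u$ to
$v$. The components $\Gamma_e$ of $\Gamma\setminus\{v\}$ are the
\emph{branches} at $v$. Their determinants $d_e$, the \emph{weights}, are
pairwise coprime, with product $\alpha_v:=\ell_{vv}$. The weights at the nodes
form the splice diagram, which determines the link.

For $u\in\Gamma_e$ let $\ell'_u=\ell_{uv}d_e/\alpha_v$, and put
$F_e=\sum_{u\in\Gamma_e}(\val(u)-2)\ell'_u$, where $\val(u)$ is the valency in
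$\Gamma$. If the vertex of $\Gamma_e$ next to $v$ has further branches
$\Gamma_f$, and $P=\prod d_f$, then
\begin{equation}\label{rec}
F_e=F^0+\sum_f\frac P{d_f}(F_f+1)\;,\qquad
F^0=P\Bigl(-1+\sum_f\Bigl(1-\frac1{d_f}\Bigr)\Bigr)\;.
\end{equation}
So $F_e$ does not change along a chain, and $F_e=-1$ if $\Gamma_e$ is a chain,
by which we mean that it contains no node. The number $F^0$ is odd. It is $-1$
if at most one weight exceeds $1$, it is $ab-a-b$ if exactly two weights $a$,
$b$ do, and otherwise it is at least $29$. By adjunction
$Z_K-E=\sum(\val(u)-2)E_u^*$, whence
\begin{equation}\label{kv}
k_v-1=\alpha_v\Bigl(-2+\sum_e\frac{d_e+F_e}{d_e}\Bigr)\;.
\end{equation}
Equivalently, $F(v):=k_v-1+\alpha_v$ is given by \eqref{rec} applied to all
branches at $v$. Adjunction also shows that $k_v\equiv\alpha_v\pmod2$.

A branch is \emph{minimal} if it contains no $(-1)$-vertex of valency at most
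two. It is a \emph{trefoil branch} if it contains exactly one node, and beyond
this node there are just two chains, of weights $2$ and $3$.

\begin{lemma}\label{branch}
A minimal chain has $d_e\geq2$. For every other minimal branch $F_e$ is odd and
positive, and $F_e=1$ only for a trefoil branch.
\end{lemma}

\begin{proof}
The first statement is clear. For the second we apply \eqref{rec} at the first
node and use induction. If at most one $d_f$ exceeds $1$, then there is a
branch of weight $1$, and there are two if $P=1$. These are not chains, so
$F_e\geq3$. Otherwise $F_e\geq F^0\geq1$, with equality only for two chains of
weights $2$ and $3$.
\end{proof}

\subsection{Orders of sections}
Fix $v$ and let $Y$ be obtained by contracting each branch $\Gamma_e$ to a
point $o_e$. The curve $C$ is the image of $E_v$, and $A=k_v-1$. Let $u_e$ be
the vertex of $\Gamma_e$ next to $v$, let $p_e=E_v\cap E_{u_e}$ and
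$\beta_e=\ell'_{u_e}$. We view sections of $\cL_n$ as meromorphic sections of
$\cO_{E_v}(-nE_v)$, holomorphic outside the points $p_e$. For any such
meromorphic section $\vp$, or a germ of one at $p_e$, we set
\[
\sigma_e(\vp)=d_e\ord_{p_e}\vp-\beta_en\;.
\]
This is additive on products. For a function we write
$\sigma_e(g)=\sigma_e(\ini(g))$. One has
$-E_v^2-\sum\beta_e/d_e=1/\alpha_v$. So $\beta_e$ is prime to $d_e$, and a
global $\vp$ with $N$ zeros outside the $p_e$ has degree
\begin{equation}\label{deg}
n=\alpha_v\Bigl(N+\sum_e\frac{\sigma_e(\vp)}{d_e}\Bigr)\;.
\end{equation}
Conversely, the $\sigma_e$ and the other zeros can be prescribed, and they
determine a meromorphic section up to a constant.

Let $g$ be a germ of $\cO_Y(-nC)$ at $o_e$, of order exactly $n$ along $C$, and
let $B$ be the non-exceptional part of its divisor on the resolution. Solving
for the multiplicities of $g$ on $\Gamma_e$ gives
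\[
\sigma_e(g)=d_e(B\cdot E_v)_{p_e}+\sum_{u\in\Gamma_e}\ell'_u\,B\cdot E_u\geq0\;.
\]
In particular, if the strict transforms of $f,g\in\m$ meet $E$ only in
$\Gamma_e$ and only in $\Gamma_{e'}$ respectively, with $e\neq e'$, then
\begin{equation}\label{inter}
\dim\cO_X/(f,g)=\sigma_e(f)\,\sigma_{e'}(g)\,\frac{\alpha_v}{d_ed_{e'}}\;.
\end{equation}
The same computation for $Z_K-E$ gives $d_e(k_{u_e}-1)-\beta_eA=F_e$. Therefore,
for $\vp$ of degree $A$,
\begin{equation}\label{res}
\ord_{p_e}\Res(\vp\omega)=\frac{\sigma_e(\vp)-F_e}{d_e}-1\;.
\end{equation}

We call $\Gamma_e$ \emph{principal} if the divisor $d_eC$ has a local equation
$\tau$ at $o_e$.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] A meromorphic germ of degree $n$ with $\sigma_e>F_e$ lies in $\cL_n$.
\item[(b)] If $\sigma_e(g)=0$ for some $g\in\m$, then $\Gamma_e$ is principal.
\item[(c)] If $\Gamma_e$ is principal, then no germ of any $\cL_n$ has
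$\sigma_e=F_e$. In particular, if $F_e>0$, none has $\sigma_e=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{res} its product with any germ of $\cL_{A-n}$ is a holomorphic
form on $E_v$, hence lies in $\omega_C$. Now use \eqref{dual}.

(b) Near $\Gamma_e$ the divisor of $g$ is $v(g)/d_e$ times
$d_eE_v+\sum\ell'_uE_u$, and $v(g)/d_e$ is an integer. As $\Gamma_e$ has a
simply connected neighbourhood, we can extract the corresponding root of $g$.

(c) If $\sigma_e(\vp)=F_e$, then $n\equiv A\pmod{d_e}$. By \eqref{res} the germ
$\vp\tau^{(A-n)/d_e}$ of $\omega_C$ has a simple pole. This is impossible at a
unibranch point, where the residue has to vanish.
\end{proof}

Let $\Gamma_e$ be a trefoil branch with node $v'$. Write $c=d_e$ and
$U=\alpha_v/c$. Let $d$ and $F'$ be the weight and the number $F$ of the branch
at $v'$ containing $v$. To a vertex on the chain from $v$ to $v'$ we attach the
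vector consisting of its weight towards $v'$ and the product of its other
weights. This is $(c,U)$ at $v$, and at $v'$ we take $(6,d)$. These vectors
satisfy the usual recursion of a Hirzebruch--Jung chain, and neighbouring ones
form a basis of $\Z^2$, as $\Gamma$ is unimodular. So they subdivide the cone
spanned by $(c,U)$ and $(6,d)$, and $cd>6U$.

\begin{lemma}\label{trefoil}
A trefoil branch with $F'>0$ is principal.
\end{lemma}

This is related to N\'emethi's theorem that the Gorenstein property trivialises
the line bundles of an elliptic sequence \cite{nem}.

\begin{proof}
Contract all curves except $E_v$ and $E_{v'}$. We get a surface $Y'$ with
curves $C$ and $C'\cong\P^1$. At their intersection point it is toric, with
monomials $\chi^{i,j}$ of order $ci+Uj$ along $C$ and $6i+dj$ along $C'$. For
the branch at $v'$ containing $v$ one has $\sigma(\chi^{i,j})=i$. By
\eqref{rec} and \eqref{kv} we have $A=cF'+U$ and $A':=k_{v'}-1=6F'+d$.

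Near $C'$ the sheaf $L=\cO(-cC-6C')$ is invertible, of degree zero on $C'$. Let
$\tau$ be a generator of $L$ on $rC'$, and $o$ the obstruction to extending it
to $(r+1)C'$. As in \eqref{dual}, the space containing $o$ is dual to the space
of sections $\psi/\tau$, with $\psi$ a section of
\[
\cO(-(A+1)C-(A'-r)C')\big/\cO(-(A+1)C-(A'-r+1)C')\;.
\]
Let $\chi^{i,j}$ be the leading monomial of such a $\psi\neq0$. Then
\[
c(i-F')+U(j-1)>0>6(i-F')+d(j-1)\;,
\]
so $j<1$. Formula \eqref{deg} at $v'$ shows that $j$ lies in the semigroup
$\langle2,3\rangle$. Thus $j=0$, $i>F'>0$, and $\psi$ is a multiple of
$\tau^i$. Moreover $L^i\subset\omega_{Y'}((r+1)C')$, so $\tau^i$ gives a
section of $\omega_{(r+1)C'}/\omega_{C'}$. Its coboundary $i\tau^{i-1}o$
vanishes by \eqref{trace}. Hence $o=0$. By the theorem on formal functions $L$
is trivial near $C'$, and a generator is an equation for $cC$ at $o_e$.
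\end{proof}

\section{The links in the list}

A Gorenstein surface singularity of multiplicity at most four has embedding
dimension at most four, so by Serre's theorem it is a complete intersection.
The next proposition therefore shows that (iii) implies (i).

\begin{propo}
A Gorenstein singularity whose link occurs in {\rm(iii)} has multiplicity at
most four.
\end{propo}

\begin{proof}
For $\Sigma(a,b,c)$ let $v$ be the node. By Lemma \ref{local}(a) there are
sections $\vp\in R_{ab}$ and $\psi\in R_{ac}$, with $\sigma=1$ at the chain of
weight $c$, respectively $b$, and no other zeros. We have $A=abc-ab-ac-bc$, and
the inequality in (iii) says that $A<ab+ac$. By \eqref{deg} the powers of $\vp$
span $R$ in degrees less than $ac$. So Lemma \ref{lift} applies to $\vp$ and
$\psi$. By \eqref{inter} the multiplicity is at most $a\leq3$.

Next consider $\Sigma_q(c,d)$ with $(q,c)=(3,5)$, $(5,3)$, $(5,7)$ or $(5,9)$.
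Let $v$ be the node with weights $2$, $q$, $c$, so $A=(q-2)c+2q$. The trefoil
branch $\Gamma_e$ has $F'=q-2$ and is principal. Let $\vp$ be the meromorphic
section of degree $2c$ with $\sigma=1$ at the chain of weight $q$, and $\psi$
that of degree $4q$ with $\sigma_e=2$. Both lie in $R$ by Lemma \ref{local}(a);
for $\vp$ note that at $o_e$ it differs from a multiple of $\tau^2$ by a germ
with $\sigma_e\geq c>1$. As $\sigma_e=1$ does not occur, the powers of $\vp$
span $R$ in degrees less than $\min(4q,qc)$. In all four cases
$A-4q<A-2c\leq\min(4q,qc)$. So Lemma \ref{lift} applies first to $\vp$ and then
to $\psi$. The intersection number \eqref{inter} is $4$.

By symmetry only $\Sigma_3(c,d)$ with $c,d\geq7$ remains. The vector $(1,1)$
lies between $(c,6)$ and $(6,d)$. So, after blowing up if necessary, there is a
vertex $v$ between the nodes with two trefoil branches of weight $1$. Both are
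principal, and by Lemma \ref{local} the curve $C$ has two ordinary cusps, say
at $t=0$ and $t=\infty$. We have $A=2$. The forms $dt$ and $dt/t^2$ are
elements of $R_2$, with orders $\sigma$ equal to $(2,0)$ and $(0,2)$. They lift
by Lemma \ref{lift}, and \eqref{inter} again gives $4$.
\end{proof}

\section{Irreducible hyperplane sections}

In this section and the next $X$ is a general Gorenstein singularity and a
complete intersection. We show that its link occurs in (iii). We keep the
notation $x$, $y$, $D$, $M$, $m$ and $\delta$ of Proposition \ref{small}. If
$D$ has $r$ branches, then $M$ is a sum of $r$ cycles $E_u^*$, so
$8\geq m=-M^2\geq r^2$ and $r\leq2$. Here we treat the case $r=1$.

Take the minimal good resolution on which $E\cup\wt D$ has normal crossings,
and blow up the point $E\cap\wt D$. Now $\wt D$ meets an end $E_u$, the divisor
of $x$ is $E_u^*+\wt D$, and $F:=F(u)=2\delta-1$ satisfies $1\leq F\leq23$. Let
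$v$ be the node nearest to $u$; it exists because $F\neq-1$. The branch
$\Gamma_0$ at $v$ containing $u$ is a chain, of weight $n\geq1$. We call the
other branches \emph{outer}, and write $P$ for the product of their weights.
Then $F$ is given by \eqref{rec} applied to the outer branches, and
\[
v(x)=P\;,\qquad\sigma_0(x)=1\;,\qquad A=nF-P\;.
\]
The outer branches are minimal. They have $\sigma_e(x)=0$, so they are
principal.

\begin{lemma}
Exactly two outer weights exceed $1$.
\end{lemma}

\begin{proof}
There are not three, as $F<29$. Suppose there is at most one. Choose a
coordinate $t$ on $E_v$ with $p_0$ at $0$, and with the outer branch
$\Gamma_1$ of weight $P$ at $\infty$. If $P=1$, take a general point as
$\infty$ and put $F_1=-1$. Let $c_1,\dots,c_\nu$ be the points of the outer
branches of weight $1$, and $\mu_i\geq2$ their numbers $F_e+1$. Then
$F=F_1+P\sum\mu_i$. As $v$ is a node, $\nu\geq1$, and $\nu\geq2$ if $P=1$.

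By \eqref{res} the multivalued form $\theta=\Res(x^{A/P}\omega)$ is a non-zero
constant times
\[
t^{F/P-1}\prod(t-c_i)^{-\mu_i}\,dt\;.
\]
At the points $c_i$ a root $x^{1/P}$ is a local equation of $C$. So there
$\theta$ is a germ of $\omega_C$, and it has no residue. Therefore
\[
t^{-F/P}\prod(t-c_i)^{\mu_i-1}\int_0^t\theta
\]
is a non-zero entire function. At infinity $\theta$ behaves like
$t^{F_1/P-1}dt$, with $F_1\geq-1$. So our function is
$O(|t|^{1/P-\nu}\log|t|)$ and tends to zero, which is absurd.
\end{proof}

Let $\Gamma_1$ and $\Gamma_2$ be these two branches, with weights $a$ and $b$.
Then $P=ab$. We put $\rho=P/n$.

The function $y$ has order $m$ on $D$. Its order along $E_u$ is at least
$v(y)/n$, so $v(y)\leq nm$. This remains true if we add a polynomial in $x$ to
$y$. We may therefore assume that $\ini(y)$ is not a constant times a power of
$\ini(x)$. Then $\ini(y)$ has a zero outside $p_0$, in the sense of
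\eqref{deg}, and is algebraically independent of $\ini(x)$. Also
$v(y)\geq v(x)$, as $x$ is general. With \eqref{deg} and \eqref{indep} we obtain
\begin{equation}\label{ycond}
\frac{v(y)}n=\sigma_0(y)\rho+s\;,\quad 0\neq s\in\langle a,b\rangle\;,\qquad
\rho\leq\frac{v(y)}n\leq m\;,\qquad\frac{v(y)}n>F-2\rho\;.
\end{equation}
In particular
\begin{equation}\label{rho}
\tfrac12(F-m)<\rho\leq m\;.
\end{equation}

\subsection{The case \boldmath$n=1$}
By \eqref{rho} and Proposition \ref{small} we have $(a,b)=(2,3)$, $m=6$ and
$F=17$. Then $v(y)=6$, and $\ini(x)$, $\ini(y)$ span the pencil of all
meromorphic sections of degree $6$ with all $\sigma_e\geq0$. For each branch
this pencil has a member with $\sigma_e=d_e$. By Lemmas \ref{branch} and
\ref{local}(c) there is no outer branch of weight $1$.

As the blow-up of $D$ is smooth, some $z\in\m$ has order $7$ on $D$. After
subtracting a linear combination of $x$ and $y$ we have $v(z)\geq7$, while the
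order on $D$ is at most $7$. So $v(z)=7$, which forces $\sigma_1(z)=1$ and
$\sigma_2(z)=2$. The value $\sigma_2=3$ occurs in the pencil. Lemma
\ref{local}(c) gives $F_1=-1$ and $F_2\leq1$. Then $F=6+3F_1+2F_2\leq5$, a
contradiction.

\subsection{The case \boldmath$n\geq2$}
Suppose that there is a third outer branch, or that neither $\Gamma_1$ nor
$\Gamma_2$ is a chain. Then $F\geq P+5$ by \eqref{rec}. Since
$P\geq2\rho>F-m$, we have $m=6$ or $m=8$. Now $P\leq F-5$ and \eqref{rho} only
allow $n=2$ with $P=12$ or $P=16$. But $n$ and $P$ are coprime.

So $v$ has valency three, and we may assume that $\Gamma_1$ is a chain. Formula
\eqref{rec} becomes
\[
(a-1)(b+F_2)=F-F_2\;,
\]
with $F_2\geq-1$ odd. The table lists all solutions $(a,b;n)$ with $a$, $b$,
$n\geq2$ pairwise coprime which satisfy \eqref{rho} for the largest $m$
permitted by Proposition \ref{small}. For $F_2=-1$ we take $a<b$.
\[
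\begin{array}{ccll}
\hline
F&\rho&F_2=-1&F_2>0\\ \hline
1&(0,2]&(2,3;n)&\\
3&(\frac12,2]&(2,5;7,9,11,13,17,19)&\\[1pt]
5&(1,3]&(2,7;5,9,11,13),\ (3,4;5,7,11)&(2,3;5)\\[1pt]
7&(\frac32,4]&(2,9;5,7,11),\ (3,5;4,7,8)&(2,5;3)\\[1pt]
9&(\frac52,4]&(2,11;7)&(2,7;5)\\[1pt]
11&(\frac72,4]&(2,13;7)&(2,9;5)\\[1pt]
13&(4,5]&(2,15;7),\ (3,8;5)&(2,11;5),\ (2,7;3)\\[1pt]
17&(\frac{11}2,6]&(4,7;5)&\\[1pt]
23&(\frac{15}2,8]&(3,13;5)&\\[1pt]
\hline
\end{array}
\]
In the last three rows $\rho>m-1$, so \eqref{ycond} requires
$s=m\in\langle a,b\rangle$. This fails for every entry. The entry $(3,5;8)$ is
also excluded by \eqref{ycond}, as no number $\frac{15}8\sigma_0+s$ with
$0\neq s\in\langle3,5\rangle$ lies in $(\frac{13}4,4]$.

The four remaining entries in the last column have $F_2=1$. By Lemma
\ref{branch} the link is $\Sigma_n(b,d)$ with $(n,b)=(5,3)$, $(3,5)$, $(5,7)$
or $(5,9)$, and it occurs in (iii).

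If $F_2=-1$, the link is $\Sigma(a,b,n)$. The remaining entries with $a=3$
occur in (iii). Let $a=2$, and let $\vp\in R_{2n}$ be the section with
$\sigma_2=1$. In degrees less than $bn$ the ring $R$ is generated by $\ini(x)$
and $\vp$, and $A<bn$. So $\vp$ lifts by Lemma \ref{lift}. Then \eqref{indep}
gives $2b+2n>A=bn-2b-2n$, which is the inequality in (iii).

\section{Reducible hyperplane sections}\label{red}

Now $D$ has two branches. We use the smallest good resolution on which $\m\cO$
is invertible. There $M=E_u^*+E_v^*$ and
\[
m=\alpha_u+\alpha_v+2\ell_{uv}\;,\qquad m_u=\alpha_u+\ell_{uv}\;,\qquad
k_u+k_v=2\delta-m\;.
\]
By negative definiteness $\alpha_u+\alpha_v\geq2\ell_{uv}$, with equality only
if $u=v$.

\subsection{Multiplicity four}
Here $u=v$, $\alpha_v=1$ and $m_v=2$. The number $k_v=\delta-2$ is odd, so it
is $3$, and $A=2$. The branches at $v$ are minimal, principal and of weight
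$1$, and $\sum(F_e+1)=4$ by \eqref{kv}. If there are two, both are trefoil
branches. Then the link is $\Sigma_3(c,d)$, and $c,d>6$ because $(1,1)$ lies
between $(c,6)$ and $(6,d)$.

Suppose there is only one. Put $p_e$ at infinity, so that elements of $R_2$ are
polynomials of degree $2-\sigma_e$. As $\sigma_e=1$ is excluded, the pencil
spanned by $\ini(x)$ and $\ini(y)$ contains the constants, and therefore a
square $\vp^2$ with $\vp$ linear. At $o_e$ the quotient $\vp^2/\tau^2$ is a
unit of $\cO_C$, so its square root lies in $\cO_C$. Thus $\vp\in R_1$. By
Lemma \ref{lift} there is a function of order $1$ along $E_v$, contradicting
$m_v=2$.

\subsection{Higher multiplicity}
We show that $m=5,6,8$ are impossible. First we prove that $\m$ has no base
points on the minimal resolution. On that resolution let $M_0+D_0$ be the
divisor of $x$, with $D_0$ the strict transform, and put $\alpha=-M_0^2$. Then
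$m-\alpha$ is the sum of the squares of the multiplicities of $D_0$ in the base
points, including infinitely near ones. Unimodularity gives
$(E\cdot D_0)^2\leq\alpha\leq8$, so $E\cdot D_0=2$ and $\alpha\geq4$. By
adjunction $2\delta=Z_K\cdot D_0+\alpha+2\delta(D_0)$. In the proof of
Proposition \ref{small} we saw that $\{x,y\}$ has total order $2\delta+m-2$ on
$D$. By Proposition \ref{bracket} this is at least $(2Z_K-E)\cdot D_0$. Hence
\[
\alpha+2\delta(D_0)\geq\delta-\tfrac12m>m-1\;.
\]
A singular point of $D_0$ is a base point. If there were one, then $m=8$,
$\alpha=4$, and there would be no further base point, so $\delta(D_0)=1$. This
violates the inequality. Thus $D_0$ is smooth and $\alpha=m$, as claimed.

So we are working on the minimal good resolution. For $m=6$ and $m=8$ equality
holds in \eqref{perbranch}, so $\alpha_u$ and $\alpha_v$ are even. Up to
symmetry $(\alpha_u,\alpha_v,\ell_{uv})$ is $(2,2,1)$, $(2,4,1)$ or $(2,2,2)$.
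For $m=5$ it is $(2,1,1)$; then $k_v$ is odd, and $k_u+k_v=9$ together with
\eqref{perbranch} gives $k_u=6$. Two cases remain.

\subsubsection{The case $u=v$, $m=8$}
We have $\alpha_v=2$, $m_v=4$ and $A=7$. All branches are principal, so $\cL_2$
is invertible, of degree $1$, and $\chi(\cL_{n+2})=\chi(\cL_n)+1$. By
\eqref{dual}
\[
\chi(\cL_6)+\chi(\cL_7)=-\chi(\cL_1)+\chi(\cL_7)=3\;,\qquad h^1(\cL_7)=1\;.
\]
Thus $\dim R_6+\dim R_7\geq4$, and these sections lift by Lemma \ref{lift}.
Together with $x$ and $y$ we get six functions of order less than $8$ with
linearly independent initial forms. They are independent modulo $\m^2$. But a
complete intersection of embedding dimension at least six has multiplicity at
least $16$.

\subsubsection{The case $\ell_{uv}=1$, $\alpha_u=2$, $k_u=6$}
All components of $\Gamma\setminus[u,v]$ have determinant $1$, so they have
$F_e>0$. A branch at $u$ not containing $v$ would be principal. As $y/x$ has
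degree one on $E_u$, some linear combination of $x$ and $y$ would have
$\sigma_e=1$, contrary to Lemma \ref{local}(c). So $u$ is an end of $\Gamma$,
and likewise $v$.

Number the nodes on the path from $u$ to $v$ by $1,\dots,r$. At the $i$th node
let $P_i$ and $Q_i$ be the weights towards $v$ and $u$, and let $\mu_i$ be the
sum of the numbers $F_e+1$ of the other branches. It is even and positive. By
\eqref{rec}
\[
8=F(u)+1=\sum P_i\mu_i\;,\qquad F(v)+1=\sum Q_i\mu_i\;.
\]
The chains at both ends are minimal, so $Q_1,P_r\geq2$,
$\alpha_u=\lceil P_1/Q_1\rceil$ and $\alpha_v=\lceil Q_r/P_r\rceil$. In
particular $P_1>Q_1\geq2$. If $r\geq2$, the first sum is at least $10$. So
$r=1$, $P_1=4$, $\mu_1=2$ and $Q_1=3$. Then $\alpha_v=1$, $m_v=2$ and
$k_v=F(v)=5$, contradicting \eqref{perbranch}.

This completes the proof of the Theorem.

\section{Rational homology spheres}

For the links which motivated it, Stevens' conjecture holds in the following
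form. This covers the links of all superisolated singularities of degree at
least four whose tangent cone is an irreducible rational cuspidal curve.

\begin{propo}
Let $X$ be a $\Q$-Gorenstein singularity whose minimal resolution has as
exceptional set an irreducible rational cuspidal curve $C$ of arithmetic genus
$g\geq3$. After finitely many arbitrarily small deformations of the resolution,
which preserve the link and the $\Q$-Gorenstein property, the universal abelian
cover has embedding dimension at least $\binom{g+1}2$ and is not a complete
intersection.
\end{propo}

\begin{proof}
The cover is Gorenstein. It has a partial resolution on which $C$ is a Cartier
divisor, whose conormal bundle is the unique $L$ with $(2g-2)L=K_C$
\cite[Section 3]{st}. So $R_j=H^0(C,jL)$ and $A=2g-2$.

The regluing in Proposition \ref{bracket} can be carried out on the resolution
of $X$ with $H=s^{1-k}t^{-1}$, where now $k>1$ is rational and $\omega$ is a
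root of a pluricanonical form. It deforms $C$ by the Schiffer variation
$t^{-1}\partial_t$ at a general point. Let $0<j<2g-2$ and
$\lambda=j/(2g-2)$. If $h^0(jL)$ stays constant, then the Lie derivative of each
$\vp\,(dt)^\lambda\in R_j$ is a coboundary. Pairing it with
$\psi\,(dt)^{1-\lambda}\in R_{A-j}$ shows that
$(1-\lambda)\vp'\psi-\lambda\vp\psi'$ vanishes at the chosen point. So if
$R_j\neq0$ and $\dim R_{A-j}\geq2$, we can lower $h^0(jL)$. By Riemann--Roch we
reach $R_j=0$ for $0<j<g-1$ and $\dim R_{g-1}\leq1$.

Now all sections lift, by Lemma \ref{lift}. The spaces $R_g,\dots,R_{2g-1}$
have total dimension $\binom{g+1}2+1$. In these degrees $\m^2$ only contributes
$R_{g-1}^2$ and $R_{g-1}R_g$, that is, two dimensions if there is a generator
in degree $g-1$, and none otherwise. This gives the bound on the embedding
dimension. As $K_C$ has no base points, there are elements of $R_g$ and
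$R_{2g-2}$ without common zero, so the multiplicity is at most $g(2g-2)$. A
complete intersection would have multiplicity at least $2^{\binom{g+1}2-2}$,
which is larger.
\end{proof}

With a reducible exceptional set the conjecture can fail, however large the
fundamental genus.

\begin{propo}\label{counter}
Let $g\geq3$. Consider the link whose minimal resolution consists of a smooth
rational curve $E_0$ with $E_0^2=1-2g$, and $g$ disjoint rational curves $C_j$
with one ordinary cusp and $C_j^2=-2$, each meeting $E_0$ transversally in one
smooth point $P_j$. It is a rational homology sphere of fundamental genus $g$,
and every $\Q$-Gorenstein singularity with this link is a splice quotient.
\end{propo}

\begin{proof}
The fundamental cycle is $Z=E_0+\sum C_j$, of arithmetic genus $g$. For
$n\geq1$ the sheaf $\cO_Z(-nZ)$ is an extension of bundles of degree $n$ on the
$C_j$ by one of degree $n(g-1)-g\geq-1$ on $E_0$. So $H^1(\cO(-Z))=0$, and a
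line bundle on the resolution is trivial if it is trivial on each component.

Write $Z_K=k_0E_0+k_1\sum C_j$. Then $k_0>0$ and $k_1-1=\frac12k_0$. By
assumption a multiple of $K+Z_K$ is trivial. On $C_j$ it restricts to a
non-zero multiple of $C_j|_{C_j}+2P_j$. As $\Pic C_j$ has no torsion,
$\cO_{C_j}(C_j)=\cO_{C_j}(-2P_j)$.

The ends of the minimal good resolution graph correspond to smooth curves $B$
through a cusp, with $B\cdot C_j=i$ for $i=2$ or $3$. Parametrise $C_j$ with
the cusp at $t=0$ and $P_j$ at $\infty$, and define $B$ by a local function
restricting to $t^i$. Then $\cO_{C_j}(B)=\cO_{C_j}(iP_j)$. Choose $n>0$ and an
exceptional cycle $l$ such that $nB+l$ is numerically trivial. Its restriction
to each cuspidal curve is a multiple of the marked point of degree zero, hence
trivial. So $nB+l$ is the divisor of a function. The End Curve Theorem
\cite{nwe} states that a singularity with rational homology sphere link which
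has such a function for every end is a splice quotient.
\end{proof}

\section{Discussion}

For an integral homology sphere the fundamental cycle is the smallest of the
cycles $E_w^*$, and its arithmetic genus is $1+\frac12(k_w-\alpha_w)$. For
$\Sigma(a,b,c)$ the vertex $w$ is the end of the chain of weight $c$. The genus
is $\frac12(a-1)(b-1)+1-\lceil ab/c\rceil$, which is at most $2$ in our list.
For $\Sigma_3(c,d)$ with $c,d\geq7$ it is the vertex between the nodes with
vector $(1,1)$, and the genus is $2$. For the other links $\Sigma_q(c,d)$ in
the list, taking $c=5$ if $q=3$, it is the vertex with vector $(1,2)$ if $c>q$
and $d>12$, and otherwise the end of the chain of weight $q$ at the first node.
Formula \eqref{kv} gives genus at most $2$ for $(q,c)=(3,5)$ and $(5,3)$, and
genus $3$ for $(q,c)=(5,7)$ and $(5,9)$.

\begin{coro}
Let $\Sigma$ be an integral homology sphere link of fundamental genus at least
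three. If $\Sigma$ is $\Sigma_5(7,d)$ or $\Sigma_5(9,d)$, then all Gorenstein
singularities with link $\Sigma$ are complete intersections. Otherwise, and in
particular if the fundamental genus is at least four, no general Gorenstein
singularity with link $\Sigma$ is a complete intersection, let alone of splice
type.
\end{coro}

The Theorem does not say which links outside the list also carry complete
intersections. Many do, namely all those satisfying the semigroup condition
\cite{nwz}. It does say that every such complete intersection is special: its
resolution deforms to that of a Gorenstein singularity with the same link and
smaller geometric genus. For rational homology spheres we have no
classification. Proposition \ref{counter} shows that there no lower bound on
the fundamental genus can save the conjecture.

\end{document}
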